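\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GP}{\mathcal{G}}
\newcommand{\FATOU}{\mathcal{F}}
\newcommand{\JULIA}{\mathcal{J}}
\newcommand{\CONE}{\mathcal{C}}
\newcommand{\MODEL}{\mathcal{L}}
\newcommand{\BALL}{\mathbb{B}}
\newcommand{\id}{{\rm id}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem*{theoremA}{\bf Theorem A}
\newtheorem*{theoremB}{\bf Theorem B}
\newtheorem*{corollaryB}{\bf Corollary to Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Julia sets with interior for Painlev\'e 6]{Twist flows on a cone and Julia sets with interior for Painlev\'e~6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
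We consider the action of the Painlev\'e~6 monodromy group on the cubic surfaces
\[
x^2+y^2+z^2+xyz=Ax+By+Cz+D .
\]
Rebelo and Roeder proved that, near the Markoff and Dubrovin--Mazzocco parameters and away from countably many real-algebraic hypersurfaces, a non-empty Fatou set coexists with a Julia set having interior. We give a short, elementary and self-contained proof in which no parameter has to be removed. It consists of zooming in on a singular point, where powers of three twists converge to explicit flows on a quadric cone. As a consequence, some orbit in the Markoff surface is dense in a neighborhood of the origin.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
For $\omega=(A,B,C,D)\in\C^4$ put
\[
P_\omega(x,y,z)=x^2+y^2+z^2+xyz-Ax-By-Cz-D
\qquad\mbox{and}\qquad
S_\omega=\{P_\omega=0\}\subset\C^3 .
\]
The polynomial $P_\omega$ is invariant under the three involutions of $\C^3$ given by
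\[
s_x\colon x\mapsto A-x-yz,\qquad s_y\colon y\mapsto B-y-xz,\qquad s_z\colon z\mapsto C-z-xy,
\]
each of which leaves the other two coordinates unchanged. The words of even length in these involutions form a group $\GP=\GP_\omega$, generated by the \emph{twists}
\[
g_x=s_z\circ s_y,\qquad g_y=s_x\circ s_z,\qquad g_z=s_y\circ s_x .
\]
Its action on $S_\omega$ is both the monodromy of the Painlev\'e~6 equation and the action of a mapping class group on a character variety; see \cite{CL,RR}.

\subsection{Base parameters}
We will perturb the following parameters $\omega_0$, called \emph{base parameters}. Each comes with a singular point $p_0=(x_0,y_0,z_0)$ of $S_{\omega_0}$.

\vspace{0.05in}
\noindent{\bf Markoff:} $\omega_0=(0,0,0,0)$ and $p_0=(0,0,0)$.

\vspace{0.05in}
\noindent{\bf Dubrovin--Mazzocco:} $A=B=C=2a+4$, $D=-(a^2+8a+8)$ and $p_0=(a,2,2)$, for $a\in(-2,2)$.

\vspace{0.05in}
\noindent
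In both cases $x_0\in(-2,2)$. The vanishing of $dP_{\omega_0}$ at $p_0$ says exactly that $s_x$, $s_y$ and $s_z$ fix $p_0$.

\subsection{The two dichotomies}
We use the definitions of \cite{RR}. The group $\GP$ is \emph{normal} on an open subset of $S_\omega$ if every sequence in $\GP$ has a subsequence that either converges or tends to infinity there, uniformly on compact sets. The \emph{Fatou set} $\FATOU_\omega$ consists of the points near which $\GP$ is normal, and the \emph{Julia set} $\JULIA_\omega$ is its complement in $S_\omega$. Both are invariant, and $\FATOU_\omega$ is open.

The group is \emph{locally non-discrete} on an open set if some sequence in $\GP\setminus\{\id\}$ converges to the identity uniformly on compact subsets of it. Otherwise it is \emph{locally discrete} on that set.

\subsection{Main results}

\begin{theoremA}
There is an open set $\mathcal{P}\subset\C^4$ containing all base parameters such that, for every $\omega\in\mathcal{P}$, the surface $S_\omega$ contains disjoint non-empty open sets $U$ and $V$ with these properties:
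\begin{enumerate}
\item $\GP$ is locally non-discrete on $U$, and it contains non-commuting pairs of elements arbitrarily close to the identity on $U$.
\item $\GP$ acts properly discontinuously on $V$, and it is locally discrete on every open set meeting~$V$.
\item $U\subset\JULIA_\omega$ and $V\subset\FATOU_\omega$.
\end{enumerate}
\end{theoremA}

Assertions (1) and (2) are Theorem F of Rebelo and Roeder \cite{RR}. Assertion (3) is their central result, \cite[Theorem G]{RR}, where it is proved for $\omega$ outside a countable union $\mathcal{H}$ of real-algebraic hypersurfaces. The set $\mathcal{H}$ contains the base parameters themselves, and they expected it to be unnecessary. Theorem A confirms this. As in their proof, $U$ is the part of $S_\omega$ in a small ball around $p_0$.

The whole difficulty lies in the inclusion $U\subset\JULIA_\omega$. We obtain it from a stronger statement.

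\begin{theoremB}
For each base parameter $\omega_0$ there is $\delta>0$ such that, whenever $\|\omega-\omega_0\|<\delta$, the tube
\[
T_\omega=\{(x,y,z)\in S_\omega \, : \, |x-x_0|<\delta\}
\]
is contained in $\JULIA_\omega$.
\end{theoremB}

\begin{corollaryB}
For these $\omega$ there is a point of $\JULIA_\omega$ whose orbit closure contains $T_\omega$. If moreover $\omega\in\mathcal{P}$, this orbit closure is not all of $S_\omega$.
\end{corollaryB}

At the Markoff parameter this gives a positive answer to Question 2 of \cite{RR2}.

\subsection{Strategy for the proof of Theorem B}
If we magnify $\C^3$ around $p_0$ while letting $\omega$ tend to $\omega_0$, then $S_\omega$ converges to a quadric cone. Suitable high powers of a twist converge to the flow
\[
(\ell,W_+,W_-)\longmapsto(\ell,\,e^{it\ell}W_+,\,e^{-it\ell}W_-),\qquad t\in\R,
\]
written in linear coordinates. Where $\ell$ is real and non-zero this flow is periodic, and its return map is a shear.

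We use three such flows. At a non-real point $q$ where two of them are periodic, the two shears do two jobs. They make the orbit of $q$ open, and they stretch every tangent vector. So any vector based near $q$ can be brought back to $q$ with its length doubled, and this is incompatible with normality. On the other hand, Fatou points with $x$ close to $x_0$ could be steered to such a point $q$. Hence there are none.

The proof of Theorem A uses only the Cauchy estimates, the inverse function theorem, and the recurrence of circle rotations. The corollary also uses the theorems of Montel and Baire. No result of the papers cited below is assumed.

\subsection{Structure of the paper}
Section \ref{SEC:RELATED} discusses earlier work. Section \ref{SEC:TWISTS} puts the twists in normal form. Sections \ref{SEC:FATOU} and \ref{SEC:NONDISCRETE} construct $V$ and $U$. Sections \ref{SEC:CONE} and \ref{SEC:RULING_OUT} contain the new argument and prove Theorem B. They depend only on Section \ref{SEC:TWISTS}. Theorem A and the corollary are deduced in Section~\ref{SEC:COEXISTENCE}.

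\section{Related works}\label{SEC:RELATED}

The only earlier proof of $U\subset\JULIA_\omega$ that we know is the one in \cite{RR}. It excludes unbounded Fatou components through the birational dynamics of iterated commutators at infinity. It excludes bounded ones through Kobayashi hyperbolicity, compact Lie group actions, and the connectedness of the Julia set. The second step needs every fixed point of every non-trivial element to lie in the Julia set. This is obtained for $\omega\notin\mathcal{H}$ from an analysis of the Picard parameter $(0,0,0,4)$ and from semi-algebraic geometry. None of these ingredients appears here.

The statements closest to Theorem B are due to Bowditch \cite[Theorem 5.5]{Bow} and to Ng and Tan \cite{NT}. On the Markoff surface, they show that a point with a small coordinate lies outside the Bowditch set; see \cite{TZZ} for a recent improvement of the bound. The Bowditch set is contained in the Fatou set, and whether the two are equal is Question 1 of \cite{RR2}.

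Several parts of this paper are known arguments, included to make the proof complete. The normal form of a twist is classical \cite{Bow,CL}. Section \ref{SEC:FATOU} is the growth argument of \cite{Bow,TWZ,MPT}, applied at the diagonal points used in \cite{RR}. Section \ref{SEC:NONDISCRETE} is Ghys's commutator argument \cite{Ghys,LR}, applied at $p_0$ as in \cite{RR}. Lemma \ref{LEM:SPIRAL} and the deduction of the corollary follow the construction of a dense orbit in \cite[Theorem A]{RR}.

The new argument also draws on familiar ideas. Stretching vectors by transverse shears is the mechanism of linked twist maps \cite{BE}, and Cantat and Dujardin use twists to obtain expansion on projective surfaces \cite{CD}. Stable expansion is derived from covering conditions on tangent vectors in \cite{FNR}. Flows arise as limits of rescaled group elements in \cite{LR}, by a method that needs a contraction. Combining an extremal choice with a rescaling is in the spirit of Zalcman's lemma \cite{Zal}.

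\section{Dynamics of the twists}\label{SEC:TWISTS}

\subsection{Normal form}
Let $\Sigma=\C\setminus\{t\in\R : |t|\geq 2\}$. For $x\in\Sigma$ write $x=2\cos\theta$ with $0<{\rm Re}\,\theta<\pi$. The function $\theta(x)$ is biholomorphic onto this strip, and it is real exactly when $x$ is real. Set
\[
y_*=\frac{2B-Cx}{4-x^2},\qquad z_*=\frac{2C-Bx}{4-x^2},\qquad
w_\pm=(y-y_*)+e^{\pm i\theta}(z-z_*).
\]
Here $(y_*,z_*)$ is the solution of $\partial_yP_\omega=\partial_zP_\omega=0$. The functions $(x,w_+,w_-)$ are global coordinates on $\Sigma\times\C^2$, depending holomorphically on $\omega$. Completing the square gives
\begin{equation}\label{EQN:SURFACE}
P_\omega=w_+w_--\rho_\omega(x),\qquad\mbox{where}\qquad
\rho_\omega(x)=-x^2+Ax+D+\frac{B^2+C^2-BCx}{4-x^2}.
\end{equation}
Direct substitution shows that $w_\pm\circ s_y=-w_\mp$ and $w_\pm\circ s_z=-e^{\pm2i\theta}w_\mp$. Therefore
\begin{equation}\label{EQN:TWIST}
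g_x(x,w_+,w_-)=\big(x,\ e^{2i\theta(x)}w_+,\ e^{-2i\theta(x)}w_-\big).
\end{equation}

\begin{lemma}\label{LEM:SPIRAL}
The points $p$ at which $x\notin\R$ and $\rho_\omega(x)\neq0$ are dense in $S_\omega\cap\{x\in\Sigma\}$. For each such $p$ and each $r>0$ there is $n\in\Z$ with
\[
\big|\log|w_+(g_x^n(p))|-\log r\big|\leq|{\rm Im}\,\theta(x(p))| .
\]
\end{lemma}

\begin{proof}
Multiplication $\C^2\to\C$ is an open map, so by (\ref{EQN:SURFACE}) the function $x$ is open on $S_\omega\cap\{x\in\Sigma\}$. Since $\rho_\omega$ has finitely many zeros, density follows. At such a point $w_+\neq0$, and $g_x$ adds the non-zero constant $-2\,{\rm Im}\,\theta$ to $\log|w_+|$.
\end{proof}

\subsection{Three twists at the singular point}\label{SUBSEC:THREE}
Fix a base parameter. For $\omega$ near $\omega_0$ we define polynomials $u_1,u_2,u_3$ and elements $\tau_1,\tau_2,\tau_3\in\GP_\omega$.
\begin{itemize}
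\item In the Markoff case, the pairs $(u_j,\tau_j)$ are $(x,g_x)$, $(y,g_y)$ and $(z,g_z)$.
\item In the Dubrovin--Mazzocco case, they are $(x\circ\sigma,\ \sigma^{-1}g_x\sigma)$ for $\sigma=\id$, $g_y$ and $g_z$.
\end{itemize}
In both cases $u_1=x$. Permuting the variables and $(A,B,C)$ cyclically, or composing with $\sigma$, we get for each $j$ a chart $(u_j,w_+,w_-)$ on $\{u_j\in\Sigma\}$. Formulas (\ref{EQN:SURFACE}) and (\ref{EQN:TWIST}) and Lemma \ref{LEM:SPIRAL} hold in this chart with $(u_j,\tau_j)$ in place of $(x,g_x)$. The dependence of $w_\pm$ and $\rho_\omega$ on $j$ is left implicit.

For $\omega=\omega_0$, each chart sends $p_0$ to $(x_0,0,0)$. Denote its differential at $p_0$ by $(\ell_j,W_+,W_-)$. Since $\omega_0$, $p_0$ and $\theta(x_0)$ are real, we have $W_\pm=\xi\pm i\eta$, where $(\ell_j,\xi,\eta)$ is a basis of real linear forms. By (\ref{EQN:SURFACE}), the quadratic part of $P_{\omega_0}$ at $p_0$ is
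\begin{equation}\label{EQN:Q}
Q=W_+W_--\kappa\,\ell_j^2=\xi^2+\eta^2-\kappa\,\ell_j^2,
\qquad\mbox{where}\qquad \kappa=\tfrac12\rho_{\omega_0}''(x_0).
\end{equation}
We find $\kappa=-1$ in the Markoff case and $\kappa=(2-a)/(2+a)$ in the other. Thus $\kappa\in\R^*=\R\setminus\{0\}$, and $Q$ is non-degenerate.

Finally, \emph{the forms $\ell_1,\ell_2,\ell_3$ are linearly independent}. They are $dx,dy,dz$ in the Markoff case. In the other case they are
\[
dx,\qquad 3\,dx+(2a-2)\,dy+2\,dz,\qquad -dx-2\,dy-2\,dz,
\]
with determinant $8-4a\neq0$.

\section{Existence of Fatou components}\label{SEC:FATOU}

We will twice use the following remark. Since $P_\omega$ is monic in $x$, an open subset of $\C^3$ that meets $S_{\omega_0}$ also meets $S_\omega$ for all $\omega$ near $\omega_0$.

\begin{proposition}\label{PROP:FATOU}
For $\omega$ near a base parameter, no non-empty reduced word in $s_x,s_y,s_z$ is the identity on $S_\omega$. Moreover, there is a non-empty invariant open set $V\subset\FATOU_\omega$ satisfying assertion {\rm (2)} of Theorem A.
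\end{proposition}

\begin{proof}
Let $r=\max(|A|,|B|,|C|)$. We first find a point $p_1=(-s,-s,-s)\in S_{\omega_0}$ with $s>2$ and $s(s-2)>r$. In the Markoff case take $s=3$. In the other case $r=2a+4>0$ and
\[
P_{\omega_0}(-s,-s,-s)=-s^3+3s^2+3rs+r^2/4+2r-4 .
\]
At the root $s>2$ of $s(s-2)=r$, this equals $s^2+2rs+r^2/4+2r-4>0$. It tends to $-\infty$ as $s\to+\infty$, so it vanishes at a larger value of $s$.

Fix $R\in(2,s)$ and $\mu>0$ such that $R(R-2)-r>\mu$ for all $\omega$ near $\omega_0$. Suppose that $|x|,|y|,|z|\geq R$ and $|x|\leq M=\max(|y|,|z|)$. Then
\begin{equation}\label{EQN:GROWTH}
|A-x-yz|\geq MR-M-r>M+\mu .
\end{equation}
The same estimate holds for the other two involutions. In particular, each of the three involutions increases the maximum norm of $p_1$ by more than $\mu$. This remains true for all $\omega$ near $\omega_0$ and all $p$ in a small ball $\BALL$ around $p_1$, on which we may assume $|x|,|y|,|z|\geq R$.

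After such a step, the coordinate just changed is the largest one. Hence (\ref{EQN:GROWTH}) applies to the next letter of a reduced word. By induction,
\[
\|\gamma(p)\|_\infty\geq\|p\|_\infty+n\mu
\]
for every $p\in\BALL$ and every reduced word $\gamma$ of length $n$. As $\BALL$ meets $S_\omega$, the first assertion follows.

Let $V$ be the set of $p\in\FATOU_\omega$ such that each bounded set contains $\gamma(p)$ for only finitely many $\gamma\in\GP$. It is invariant and contains $\BALL\cap S_\omega$. Suppose that $\GP$ is normal on an open set containing a point of $V$. No sequence of distinct elements can converge on that set, so every such sequence tends to infinity there, uniformly on compact subsets. Thus $V$ is open, is a union of Fatou components, and carries a properly discontinuous action.

A sequence converging to the identity near a point of $V$ therefore takes finitely many values. So its terms are eventually the identity near that point, and hence on all of $S_\omega$, which is irreducible. (The discriminant of $P_\omega$ in $x$ has leading term $(y^2-4)z^2$ in $z$, so it is not a square.)
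\end{proof}

\section{Locally non-discrete dynamics}\label{SEC:NONDISCRETE}

Write $\BALL_R$ for the Euclidean ball of radius $R$ around $p_0$, and $[f,h]=fhf^{-1}h^{-1}$.

\begin{lemma}\label{LEM:COMMUTATOR}
Let $f,h$ be automorphisms of $\C^3$ such that $f^{\pm1}$ and $h^{\pm1}$ move the points of $\BALL_R$ by at most $\epsilon<R/7$. Then $[f,h]$ moves the points of $\BALL_{R-7\epsilon}$ by at most $\epsilon/2$.
\end{lemma}

\begin{proof}
Write $f=\id+\phi$ and $h=\id+\psi$. By the Cauchy estimates, $\phi$ and $\psi$ are $\frac14$-Lipschitz on $\BALL_{R-4\epsilon}$. If $p\in\BALL_{R-7\epsilon}$, then this ball $\BALL_{R-4\epsilon}$ contains $p'=f^{-1}h^{-1}(p)$, $f(p')$ and $h(p')$. Hence
\[
[f,h](p)-p=fh(p')-hf(p')=\big(\phi(h(p'))-\phi(p')\big)-\big(\psi(f(p'))-\psi(p')\big)
\]
has norm at most $\epsilon/4+\epsilon/4$.
\end{proof}

\begin{proposition}\label{PROP:NONDISCRETE}
For each base parameter $\omega_0$ there is $R>0$ such that, for $\omega$ near $\omega_0$, there are $f_n,h_n\in\GP_\omega$ that do not commute on $S_\omega$ and converge uniformly to the identity on $\BALL_{R/2}$.
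\end{proposition}

\begin{proof}
At $\omega_0$, formula (\ref{EQN:TWIST}) shows that $Dg_x(p_0)$ is diagonalizable with eigenvalues of modulus one. Choose $m\geq1$ so that $f_0=g_x^m$, $h_0=s_xg_x^ms_x$ and their inverses have derivatives at $p_0$ within $1/40$ of the identity. These four maps fix $p_0$. So for a small $R$, and then for all $\omega$ near $\omega_0$, they move the points of $\BALL_R$ by at most $\epsilon=R/30$. Define
\[
f_{n+1}=[f_n,h_n]\qquad\mbox{and}\qquad h_{n+1}=[f_n^{-1},h_n^{-1}].
\]
Their inverses are commutators of the same kind. By Lemma \ref{LEM:COMMUTATOR} and induction, $f_n^{\pm1}$ and $h_n^{\pm1}$ move the points of $\BALL_{R-14\epsilon}\supset\BALL_{R/2}$ by at most $2^{-n}\epsilon$.

A non-empty reduced word in $f_0,h_0$ is an alternation of letters $s_x$ with non-zero powers of $s_zs_y$. By Proposition \ref{PROP:FATOU} it is non-trivial on $S_\omega$, so $f_0,h_0$ are a basis of a free group. As words in $f_n^{\pm1},h_n^{\pm1}$, the four elements $f_{n+1}^{\pm1},h_{n+1}^{\pm1}$ begin with four different letters. Thus a reduced word in $f_{n+1},h_{n+1}$ expands with no cancellation. By induction each pair $f_n,h_n$ is a basis of a free group, and in particular does not commute.
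\end{proof}

\section{Dynamics near the singular point}\label{SEC:CONE}

\subsection{Three flows on a cone}
With the notation of Section \ref{SUBSEC:THREE}, let $\CONE=\{Q=0\}\setminus\{0\}$. It is a smooth complex surface. For $j=1,2,3$ and $t\in\R$, define an automorphism of $\C^3$ by
\[
\Phi^j_t(\ell_j,W_+,W_-)=\big(\ell_j,\ e^{it\ell_j}W_+,\ e^{-it\ell_j}W_-\big).
\]
It rotates $(\xi,\eta)$ through the complex angle $t\ell_j$, and it preserves $\CONE$. Let $\MODEL$ be the group generated by these three flows. We call $q\in\CONE$ a \emph{linking point} if $q\notin\R^3$ and two of the numbers $\ell_1(q),\ell_2(q),\ell_3(q)$ lie in $\R^*$.

\begin{lemma}\label{LEM:LINKING}
\mbox{}
\begin{enumerate}
\item[(i)] For each $j$ and each $c\in\R^*$, the curve $\CONE\cap\{\ell_j=c\}$ contains a linking point.
\item[(ii)] Each linking point $q$ has a compact neighborhood $K\subset\C^3\setminus\{0\}$ with the following property. For every $p\in K\cap\CONE$ and every unit vector $v\in T_p\CONE$, there is $\Phi\in\MODEL$ with
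\[
\Phi(p)=q\qquad\mbox{and}\qquad\|D\Phi(p)v\|>2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell,\ell'$ be two of the three forms, with flows $\Phi_t,\Phi'_t$. We use the coordinates $(\ell,\xi,\eta)$ attached to $\ell$. Rotating $(\xi,\eta)$ through a fixed real angle changes neither (\ref{EQN:Q}) nor the formula for $\Phi_t$. So we may assume that
\[
\ell'=b\,\ell+\beta\,\xi\qquad\mbox{with } b\in\R \mbox{ and } \beta\in\R^* .
\]

(i) Take $\ell=c$, take $\xi$ real and large, and solve $\eta^2=\kappa c^2-\xi^2$. Then $\ell'\in\R^*$ and $\eta\notin\R$.

(ii) Suppose that $c=\ell(q)$ and $c'=\ell'(q)$ lie in $\R^*$. Then $\xi(q)$ is real, so $\eta(q)$ is not. Let $N,N'\in T_q\CONE$ be the velocities of the two flows at $q$. We have $\ell(N)=0$ and $\ell'(N)=-\beta c\,\eta(q)$. Exchanging the roles of the two forms, we obtain altogether
\begin{equation}\label{EQN:NONREAL}
\ell(N)=\ell'(N')=0,\qquad \ell'(N)\notin\R,\qquad \ell(N')\notin\R .
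\end{equation}
In particular $N,N'$ is a complex basis of $T_q\CONE$.

The return maps $F=\Phi_{2\pi/c}$ and $F'=\Phi'_{2\pi/c'}$ fix $q$. Differentiating the formula for the flows gives, for $n\in\Z$,
\begin{equation}\label{EQN:SHEAR}
DF^n(q)v=v+\frac{2\pi n}{c^2}\,\ell(v)\,N,\qquad
D(F')^n(q)v=v+\frac{2\pi n}{(c')^2}\,\ell'(v)\,N' .
\end{equation}
The four flows $\Phi_t$, $\Phi'_t$, $F\Phi'_tF^{-1}$ and $F'\Phi_t(F')^{-1}$ belong to $\MODEL$. Their velocities at $q$ are
\[
N,\qquad N',\qquad N'+\frac{2\pi}{c^2}\,\ell(N')\,N,\qquad N+\frac{2\pi}{(c')^2}\,\ell'(N)\,N' .
\]
By (\ref{EQN:NONREAL}) these vectors span $T_q\CONE$ over $\R$. Compose the four flows with independent times and apply the inverse function theorem. We find that the $\MODEL$-orbit of $q$ contains a neighborhood of $q$ in $\CONE$. Choose $K$ so that $K\cap\CONE$ lies in this orbit.

Given $p$ and $v$, first send $p$ to $q$. By (\ref{EQN:NONREAL}), the forms $\ell$ and $\ell'$ do not both vanish on the image of $v$. By (\ref{EQN:SHEAR}), a high power of $F$ or of $F'$ then makes this image as long as we wish.
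\end{proof}

\begin{lemma}\label{LEM:STEERING}
If $p\in\CONE$ and $\ell_1(p)=0$, then the $\MODEL$-orbit of $p$ contains a point at which some $\ell_j$ lies in $\R^*$.
\end{lemma}

\begin{proof}
In the coordinates attached to $\ell_1$ we have $\xi(p)=\pm i\eta(p)\neq0$, so $\xi(p)$ and $\eta(p)$ span $\C$ over $\R$. The same is true of $\ell_2(p)$ and $\ell_3(p)$, because $(\ell_1,\ell_2,\ell_3)$ is another basis of real forms. Hence one of these two numbers, $\lambda=\ell_j(p)$, has non-zero real part. If $\lambda$ is real we are done.

Otherwise, use the coordinates attached to $\ell_j$. There $\ell_1=b\,\ell_j+\alpha W_++\bar\alpha W_-$ with $\alpha\neq0$, and $W_+(p)W_-(p)=\kappa\lambda^2\neq0$. Thus
\[
\ell_1(\Phi^j_t(p))=b\lambda+\alpha W_+(p)\,e^{it\lambda}+\bar\alpha W_-(p)\,e^{-it\lambda}.
\]
Since ${\rm Im}\,\lambda\neq0$, one exponential term dominates as $t\to+\infty$. Since ${\rm Re}\,\lambda\neq0$, this curve winds around the origin infinitely often on its way to infinity. So it crosses $\R^*$.
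\end{proof}

\subsection{Rescaling}
Consider sequences $\omega_k\to\omega_0$ and $\epsilon_k\to0^+$ such that
\begin{equation}\label{EQN:SCALES}
\|\omega_k-\omega_0\|=o(\epsilon_k^2),
\end{equation}
and let $H_k(p)=p_0+\epsilon_kp$. In what follows, the objects indexed by $k$ are taken at the parameter $\omega_k$, and maps converge uniformly on compact sets. Taylor's formula and (\ref{EQN:SCALES}) give
\begin{equation}\label{EQN:LIMIT_SURFACE}
\epsilon_k^{-2}\,P_{\omega_k}\circ H_k\to Q
\qquad\mbox{and}\qquad
\epsilon_k^{-2}\,\rho_{\omega_k}(x_0+\epsilon_k\ell)\to\kappa\,\ell^2 .
\end{equation}
For the same reason, for each $j$ the rescaled charts satisfy
\begin{equation}\label{EQN:LIMIT_CHART}
\epsilon_k^{-1}\,(u_j-x_0,\,w_+,\,w_-)\circ H_k\to(\ell_j,W_+,W_-),
\end{equation}
and their inverses converge to the inverse of this linear map. Put $\GP_k=H_k^{-1}\,\GP_{\omega_k}H_k$.

\begin{lemma}\label{LEM:LIMIT_GROUP}
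Every $\Phi\in\MODEL$ is the limit of a sequence $\gamma_k\in\GP_k$.
\end{lemma}

\begin{proof}
Limits can be composed, so it suffices to treat $\Phi=\Phi^j_t$. Let $\theta_0=\theta(x_0)$ and $\theta_1=\theta'(x_0)\in\R^*$. For any $\nu>0$, the set of $n\in\Z$ with $|e^{2in\theta_0}-1|<\nu$ has bounded gaps. Letting $\nu$ tend to $0$ slowly with $k$, we find integers $n_k$ such that
\[
e^{2in_k\theta_0}\to1\qquad\mbox{and}\qquad 2n_k\epsilon_k\theta_1\to t .
\]
By (\ref{EQN:TWIST}), in the rescaled chart (\ref{EQN:LIMIT_CHART}) the map $H_k^{-1}\tau_j^{n_k}H_k$ fixes the first coordinate $\ell$ and multiplies the other two by
\[
\exp\big(\pm2in_k\theta(x_0+\epsilon_k\ell)\big)
=e^{\pm2in_k\theta_0}\exp\big(\pm2in_k\epsilon_k\theta_1\ell+O(|n_k|\epsilon_k^2)\big).
\]
These factors converge to $e^{\pm it\ell}$.
\end{proof}

\section{Ruling out Fatou points: proof of Theorem B}\label{SEC:RULING_OUT}

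Suppose that Theorem B fails. Then there are parameters $\omega_k\to\omega_0$ and points $m_k\in\FATOU_{\omega_k}$ with $x(m_k)\to x_0$. Choose $\epsilon_k\to0^+$ so slowly that (\ref{EQN:SCALES}) holds and
\begin{equation}\label{EQN:START}
(x(m_k)-x_0)/\epsilon_k\to0 .
\end{equation}
Let $E\subset\C^3$ be the set of all limits of subsequences of sequences $p_k\in H_k^{-1}(\FATOU_{\omega_k})$. By (\ref{EQN:LIMIT_SURFACE}) we have $E\subset\CONE\cup\{0\}$. By Lemma \ref{LEM:LIMIT_GROUP}, the set $E$ is invariant under $\MODEL$.

\vspace{0.1in}
\noindent{\bf Step 1:} \emph{$E$ contains no linking point.}

Suppose that $q\in E$ is a linking point, and take $K$ from Lemma \ref{LEM:LINKING}(ii). Since $dQ\neq0$ on $K$, the surface $S_k=H_k^{-1}(S_{\omega_k})$ has no singular point in $K$ for large $k$. For infinitely many $k$, the set $K$ contains a point $p\in H_k^{-1}(\FATOU_{\omega_k})$. Fix such $k$ and $p$, and a unit vector $v\in T_pS_k$. The number
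\[
M=\sup\{\|D\gamma(p)v\| \, : \, \gamma\in\GP_k,\ \gamma(p)\in K\}
\]
is finite. Indeed, a sequence of such $\gamma$ cannot tend to infinity. By normality it has a subsequence converging near $p$ in $S_k$, and then the derivatives converge too.

Choose one of these $\gamma$ with $\|D\gamma(p)v\|>M/2$. Let $p_k=\gamma(p)\in K$, and let $v_k$ be the unit vector in the direction of $D\gamma(p)v$. By the chain rule,
\begin{equation}\label{EQN:EXTREMAL}
\|D\gamma'(p_k)v_k\|\leq2\qquad\mbox{for all }\gamma'\in\GP_k\mbox{ with }\gamma'(p_k)\in K .
\end{equation}
Along a subsequence, $(p_k,v_k)$ converges to some $(p_\infty,v_\infty)$. By (\ref{EQN:LIMIT_SURFACE}), $p_\infty\in K\cap\CONE$ and $v_\infty$ is a unit vector tangent to $\CONE$. Lemma \ref{LEM:LINKING}(ii) provides $\Phi\in\MODEL$ for this pair, and Lemma \ref{LEM:LIMIT_GROUP} provides $\gamma_k\in\GP_k$ converging to $\Phi$. Then $\gamma_k(p_k)$ tends to $q$, an interior point of $K$, while
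\[
\|D\gamma_k(p_k)v_k\|\to\|D\Phi(p_\infty)v_\infty\|>2 .
\]
This contradicts (\ref{EQN:EXTREMAL}).

\vspace{0.1in}
\noindent{\bf Step 2:} \emph{Suppose that, along a subsequence, there are points $p_k\in\FATOU_{\omega_k}$ with $(u_j(p_k)-x_0)/\epsilon_k\to c\in\R$. Then for every $r>0$ the set $E$ contains a point with $\ell_j=c$ and $|W_+|=r$.}

Because $\FATOU_{\omega_k}$ is open, we may move $p_k$ slightly so that Lemma \ref{LEM:SPIRAL} applies to it in the $j$-th chart. Note that ${\rm Im}\,\theta(u_j(p_k))\to0$. So, after replacing $p_k$ by its image under a power of $\tau_j$, we have $|w_+(p_k)|/\epsilon_k\to r$, while $u_j(p_k)$ is unchanged. By (\ref{EQN:SURFACE}) and (\ref{EQN:LIMIT_SURFACE}), the numbers $w_-(p_k)/\epsilon_k$ are then bounded. By (\ref{EQN:LIMIT_CHART}), a subsequence of $H_k^{-1}(p_k)$ converges to a point as required.

\vspace{0.1in}
\noindent{\bf Step 3:} \emph{Conclusion.}

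By (\ref{EQN:START}), Step 2 applies with $j=1$ and $c=0$. So $E$ contains a point of $\CONE$ with $\ell_1=0$. By Lemma \ref{LEM:STEERING} and invariance, $E$ contains a point with $\ell_j=c\in\R^*$ for some $j$. By (\ref{EQN:LIMIT_CHART}), Step 2 now applies with this $j$ and this $c$.

The curve $\CONE\cap\{\ell_j=c\}$ has equation $W_+W_-=\kappa c^2\neq0$. It is the union of the circles $|W_+|=r$ for $r>0$, and each circle is a single orbit of the flow $\Phi^j$. Since $E$ is invariant and meets each circle, it contains the whole curve. By Lemma \ref{LEM:LINKING}(i) it contains a linking point, contrary to Step 1. Theorem B is proved. \qed

\section{Coexistence: proof of Theorem A and of the corollary}\label{SEC:COEXISTENCE}

\begin{proof}[Proof of Theorem A]
Fix a base parameter $\omega_0$. Take $R$ from Proposition \ref{PROP:NONDISCRETE} and $\delta$ from Theorem B, and set
\[
U=S_\omega\cap\BALL_{\min(R/2,\,\delta)} .
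\]
For all $\omega$ in some open neighborhood of $\omega_0$, this set is non-empty, satisfies (1) by Proposition \ref{PROP:NONDISCRETE}, and lies in $\JULIA_\omega$ by Theorem B. After shrinking the neighborhood, Proposition \ref{PROP:FATOU} gives $V\subset\FATOU_\omega$ satisfying (2). Thus (3) holds, and $U$ and $V$ are disjoint. Let $\mathcal{P}$ be the union of these neighborhoods over all base parameters.
\end{proof}

\begin{proof}[Proof of the Corollary to Theorem B]
Call $c\in(-2,2)$ \emph{generic} if $\theta(c)/\pi$ is irrational and $c$ is not a zero of $\rho_\omega$ or of its analogues for $y$ and $z$. Let $O\subset S_\omega$ be an invariant open set that meets $\{x=c\}$ for a generic $c$. Then $O$ meets a circle $\{x=c,\ |w_+|=r\}$ on which $g_x$ is an irrational rotation. So $O$ contains this circle, and a neighborhood of it. By Lemma \ref{LEM:SPIRAL},
\begin{equation}\label{EQN:SATURATE}
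O\mbox{ contains every point of }S_\omega\mbox{ whose coordinate }x\mbox{ is non-real and close enough to }c .
\end{equation}
As $P_\omega$ is monic in each variable, these points realize all values of $y$ and all values of $z$. The same argument applies to the other two coordinates. Hence an invariant open set on which one coordinate takes one generic value satisfies (\ref{EQN:SATURATE}) for every generic $c$.

Now let $T'\subset T_\omega$ be non-empty and open, and let $O=\bigcup_{\gamma\in\GP}\gamma(T')$. Some coordinate takes a generic value on $O$. Otherwise Montel's theorem, applied to each coordinate, would make $\GP$ normal near the smooth points of $T'\subset\JULIA_\omega$. By (\ref{EQN:SATURATE}), any two sets $O$ obtained in this way intersect. Therefore each $O\cap T_\omega$ is open and dense in $T_\omega$.

Letting $T'$ run over a countable basis, Baire's theorem gives a point of $T_\omega$ whose orbit meets every $T'$. Its orbit closure contains $T_\omega$ and lies in $\JULIA_\omega$. When $\omega\in\mathcal{P}$, it therefore misses $V$.
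\end{proof}

\begin{thebibliography}{99}

\bibitem{Bow}
B.~H. Bowditch.
\newblock Markoff triples and quasifuchsian groups.
\newblock {\em Proc. London Math. Soc.}, 77, 697--736, (1998).

\bibitem{BE}
R. Burton and R. Easton.
\newblock Ergodicity of linked twist maps.
\newblock In {\em Global theory of dynamical systems}, Lecture Notes in Math. 819, Springer, (1980).

\bibitem{CD}
S. Cantat and R. Dujardin.
\newblock Hyperbolicity for large automorphism groups of projective surfaces.
\newblock arXiv:2211.02418.

\bibitem{CL}
S. Cantat and F. Loray.
\newblock Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation.
\newblock {\em Ann. Inst. Fourier}, 59(7), 2927--2978, (2009).

\bibitem{FNR}
A. Fakhari, M. Nassiri, and H. Rajabzadeh.
\newblock Stable local dynamics: expansion, quasi-conformality and ergodicity.
\newblock Preprint, (2021).

\bibitem{Ghys}
\'E. Ghys.
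\newblock Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e.
\newblock {\em Bol. Soc. Brasil. Mat.}, 24(2), 137--178, (1993).

\bibitem{LR}
F. Loray and J. Rebelo.
\newblock Minimal, rigid foliations by curves on $\mathbb{CP}^n$.
\newblock {\em J. Eur. Math. Soc.}, 5(2), 147--201, (2003).

\bibitem{MPT}
S. Maloni, F. Palesi, and S.~P. Tan.
\newblock On the character variety of the four-holed sphere.
\newblock {\em Groups Geom. Dyn.}, 9(3), 737--782, (2015).

\bibitem{NT}
S.~P.~K. Ng and S.~P. Tan.
\newblock The complement of the Bowditch space in the ${\rm SL}(2,\C)$ character variety.
\newblock {\em Osaka J. Math.}, 44(2), 247--254, (2007).

\bibitem{RR}
J. Rebelo and R. Roeder.
\newblock Dynamics of groups of automorphisms of character varieties and Fatou/Julia decomposition for Painlev\'e~6.
\newblock arXiv:2104.09256.

\bibitem{RR2}
J. Rebelo and R. Roeder.
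\newblock Questions about the dynamics on a natural family of affine cubic surfaces.
\newblock arXiv:2307.10962.

\bibitem{TZZ}
H. Tan, Y. Zhang, and Y. Zhang.
\newblock Bowditch's conjecture for the once-punctured torus.
\newblock arXiv:2612.26701.

\bibitem{TWZ}
S.~P. Tan, Y.~L. Wong, and Y. Zhang.
\newblock Generalized Markoff maps and McShane's identity.
\newblock {\em Adv. Math.}, 217(2), 761--813, (2008).

\bibitem{Zal}
L. Zalcman.
\newblock A heuristic principle in complex function theory.
\newblock {\em Amer. Math. Monthly}, 82, 813--817, (1975).

\end{thebibliography}

\end{document}
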